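\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Cz}{\mathbb C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\full}{A\rtimes^a_{\alpha,s}P}
\newcommand{\red}{A\rtimes^a_{\alpha,r}P}

\begin{document}

\title[Full corners and nuclearity]{A direct approach to full corners and nuclearity for semigroup C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

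\begin{abstract}
We give short proofs of two theorems of X.~Li on subsemigroups of groups which satisfy the independence and Toeplitz conditions. The first realizes crossed products by the semigroup as full corners in crossed products by the group. The second characterizes nuclearity of the semigroup C*-algebras by amenability and by the coincidence of full and reduced crossed products. The proofs are computations with matrices indexed by the group. A finite partition takes the place of the equivalence theorems for groupoids, and we use neither the nuclearity criterion for groupoid C*-algebras nor the fact that nuclearity passes to quotients.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

C*-algebras generated by semigroups of isometries have been studied since L.~Coburn's work on the unilateral shift \cite{Co}. A.~Nica found a tractable universal version for quasi-lattice ordered groups \cite{Ni}, and X.~Li extended it to general left cancellative semigroups by means of constructible right ideals \cite{Li1}. For Ore semigroups, M.~Laca showed that semigroup crossed products are full corners in group crossed products \cite{La}.

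In \cite{Li2}, X.~Li considered a subsemigroup $P$ of a group $G$ under two hypotheses, independence and the Toeplitz condition. He proved that full and reduced crossed products by $P$ are full corners in crossed products by $G$ \cite[Theorem~5.24]{Li2}. From this he obtained his main result, the equivalence of five nuclearity and amenability conditions \cite[Theorem~6.1]{Li2}. His proof passes from inverse semigroups to groupoids \cite{Qui-Sie} and applies the equivalence theorems for groupoid crossed products \cite{Muh-Wil}, \cite{Sims-Wil}. It then quotes three theorems on amenable groupoids from \cite{An-Ren} and \cite{Br-Oz}, and the fact that quotients of nuclear C*-algebras are nuclear.

The shortest later treatments known to us are those of X.~Li \cite[Theorems~5.6.41 and 5.6.44]{CELY} and of M.~Laca and C.~Sehnem \cite[Theorems~4.7 and 4.9]{La-Seh}. They identify the semigroup C*-algebras with partial crossed products, hence with groupoid C*-algebras, and appeal to the theory of amenable groupoids. They need weaker hypotheses than we do, but they concern a partial action and scalar coefficients. To recover the corners and the global action of \cite{Li2} along this route, one also needs enveloping actions and hereditary Fell sub-bundles \cite{Ab}, \cite[Chapter~21]{Ex2}.

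Our purpose is to prove both theorems of \cite{Li2}, with arbitrary coefficients, without any of these theories. The two hypotheses identify the *-algebra generated by the universal isometries with a corner of an algebra of matrices on $\ell^2(G)$. Next, a finite union of translates of $P$ can be cut into finitely many pieces, each of which translates into $P$. This partition shows that the corner carries no C*-norm larger than the obvious one, and it also transports amenability from $P$ to $G$. Finally, amenability is an inequality for the columns of a matrix, and we read it off from nuclearity of either semigroup C*-algebra by one and the same computation. Besides elementary facts on crossed products by discrete groups, the only outside result needed is the completely positive approximation property of nuclear C*-algebras.

Several of the ideas are borrowed. The grading argument in Proposition~\ref{alg} is close to \cite[\S~5.2]{Li2} and \cite[\S~4]{La-Seh}. Lemma~\ref{norm} is a special case of the embedding theorem for hereditary Fell sub-bundles in \cite[Chapter~21]{Ex2}. The passage from nuclearity to amenability adapts the argument of N.~Brown and N.~Ozawa for \cite[Theorem~5.6.18]{Br-Oz}. That only the map out of the matrix algebra matters is in keeping with the one-way approximation property in \cite[\S~5]{Sa}. The passage from amenability to equality of norms is the standard one, going back to C.~Anantharaman-Delaroche \cite{An} and R.~Exel \cite{Ex1}. What we add is the reduction of the theorems to these few steps, each of which is short enough in this setting to be proved in full.

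After the preliminaries in \S~\ref{prelim}, we make the two algebraic observations in \S~\ref{algebra}. The corner theorem is proved in \S~\ref{corners} and the nuclearity theorem in \S~\ref{nuc}. In \S~\ref{descr} we recover the descriptions by inverse semigroups and groupoids, which are now consequences and no longer tools. We close with an open question in \S~\ref{question}.

\section{Preliminaries}\label{prelim}

\subsection{The setting}

Let $G$ be a discrete group and $P$ a subsemigroup containing the unit $e$. We make no countability assumption. The definitions in this subsection are those of \cite{Li1}, \cite{Li2}.

For $X\subseteq P$ and $p\in P$, put $pX=\{px: x\in X\}$ and $p^{-1}X=\{y\in P: py\in X\}$. Translates inside $G$ are written $g\cdot Y$. Let $\cJ$ be the smallest family which contains $\emptyset$ and $P$ and is stable under $X\mapsto pX$ and $X\mapsto p^{-1}X$. It is \emph{independent} if an equation $X=X_1\cup\dots\cup X_n$ between members of $\cJ$ forces $X=X_i$ for some $i$.

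We write $\delta_x$ for the basis vectors of $\ell^2(G)$, $\lambda_g$ for left translation, and $E_Y\in\ell^\infty(G)$ for the projection onto $\ell^2(Y)$. Operators on $\ell^2(P)$ are extended by zero. Put
\[
 V_p=\lambda_pE_P\quad(p\in P),\qquad W_g=E_P\lambda_gE_P\quad(g\in G).
\]
The $V_p$ generate $C^*_r(P)$. Evaluating on basis vectors gives
\begin{equation}\label{word}
\begin{gathered}
 V_{p_1}^*V_{q_1}\dotsm V_{p_n}^*V_{q_n}=\lambda_gE_X,\\
 \text{where } g=p_1^{-1}q_1\dotsm p_n^{-1}q_n\ \text{ and }\ X=q_n^{-1}p_n\dotsm q_1^{-1}p_1P.
\end{gathered}
\end{equation}
Every non-empty $X\in\cJ$ occurs in this way. The \emph{Toeplitz condition} requires each non-zero $W_g$ to be a product as in \eqref{word}.

The algebra $C^*_s(P)$ is universal for isometries $v_p$ ($p\in P$) and projections $e_X$ ($X\in\cJ$) such that $v_pv_q=v_{pq}$, $e_\emptyset=0$, and
\begin{equation}\label{rel}
 v_{p_1}^*v_{q_1}\dotsm v_{p_n}^*v_{q_n}=e_X\quad\text{whenever $g=e$ in \eqref{word}.}
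\end{equation}
There is a surjection $\Lambda:C^*_s(P)\to C^*_r(P)$ with $v_p\mapsto V_p$ and $e_X\mapsto E_X$.

Let $\alpha$ be an action of $G$ on a C*-algebra $A$, represented faithfully and non-degenerately on $\cH$. The full crossed product $\full$ is the closed span of the products $\iota(a)\overline{c}$, where $\iota:A\to\full$ and $\overline{(\cdot)}:C^*_s(P)\to M(\full)$ form the universal pair of homomorphisms with
\begin{equation}\label{cov}
 \overline{v_p}\,\iota(a)=\iota(\alpha_p(a))\,\overline{v_p}\qquad(a\in A,\ p\in P).
\end{equation}
One such pair acts on $\cH\otimes\ell^2(P)$: the element $a$ acts on $\cH\otimes\delta_x$ as $\alpha_x^{-1}(a)$, and $c$ acts as $1\otimes\Lambda(c)$. The resulting representation is called $\Lambda_A$, and its image is $\red$.

A C*-algebra $C$ is \emph{nuclear} if $A\otimes_{\max}C=A\otimes_{\min}C$ for all $A$. By the theorem of Choi--Effros and Kirchberg \cite[Theorem~3.8.7]{Br-Oz}, the identity of $C$ is then a point-norm limit of compositions $C\to M_n\to C$ of completely positive contractions.

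\subsection{Crossed products by the group}

Let $\cD$ be the linear span of the $E_Y$ with $Y=g_1\cdot P\cap\dots\cap g_n\cdot P$, $n\geq1$. It is a directed union of finite-dimensional C*-algebras and is invariant under $\tau_g=\operatorname{Ad}\lambda_g$. Its closure is $D_P^G$. Let $\cB$ be the *-algebra of finite sums $T=\sum_g d_g\lambda_g$ with $d_g\in\cD$. The coefficients are determined by the matrix entries of $T$, because
\begin{equation}\label{entries}
 T(y,x):=\ip{T\delta_x}{\delta_y}=d_{yx^{-1}}(y).
\end{equation}
So $\cB$ is the algebraic crossed product of $\cD$ by $G$. Put
\[
 B=(A\otimes D_P^G)\rtimes_{\alpha\otimes\tau}G,\qquad B_r=(A\otimes D_P^G)\rtimes_{\alpha\otimes\tau,r}G,
\]
with norms $\norm{\cdot}$ and $\norm{\cdot}_r$ and canonical unitaries $U_g$. We regard $a\in A$ and $d\lambda_g\in\cB$ as the multipliers $a\otimes1$ and $(1\otimes d)U_g$. The products $aT$, for $a\in A$ and $T\in\cB$, span a dense *-subalgebra $\cB_A$, which as a vector space is the algebraic tensor product $A\odot\cB$. We use three textbook facts.
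\begin{itemize}
\item[(a)] A continuous positive functional on $\ell^1(G,A\otimes D_P^G)$ extends, with the same norm, to the enveloping C*-algebra $B$. This is the GNS construction \cite[2.7.5]{Dix}.
\item[(b)] The reduced norm of $\sum_g c_gU_g$ is the norm of the $G\times G$ matrix $[U_h^*c_{hk^{-1}}U_h]_{h,k}$ over $A\otimes D_P^G$.
\item[(c)] The kernel of $B\to B_r$ is $\{b:\cE(b^*b)=0\}$, where $\cE$ is the conditional expectation $\sum_g c_gU_g\mapsto c_e$.
\end{itemize}
For (b) and (c), see \cite[\S~4.1]{Br-Oz}.

\subsection{Amenability in terms of matrices}

The group acts on the spectrum $\Omega_P^G$ of $D_P^G$ by $\chi g=\chi\circ\tau_g$. In the transformation groupoid $\cG=\Omega_P^G\rtimes G$, the arrow $(\chi,g)$ has range $\chi$ and source $\chi g$. Let $\cG_N^N$ be the restriction of $\cG$ to the compact open set $N=\{\chi:\chi(E_P)=1\}$.

We use the definition of amenability in its square-summable form (see \cite[\S~5.6]{Br-Oz} or \cite[\S~2.2]{An-Ren}). An \'etale groupoid is \emph{amenable} if it carries a net of compactly supported continuous functions $f_i$ such that $f_i^**f_i\leq1$ on the units and $f_i^**f_i\to1$ uniformly on compact sets.

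\begin{definition}
Let $F\subseteq G$ be finite, $\epsilon>0$ and $Y\subseteq G$. We call $T\in\cB$ an \emph{$(F,\epsilon)$-witness on $Y$} if $\norm{T\delta_x}\leq1$ for all $x\in G$, and
\[
 \abs{\ip{T\delta_x}{T\delta_{gx}}-1}\leq\epsilon\qquad\text{whenever $g\in F$ and $x,gx\in Y$.}
\]
\end{definition}

\begin{lemma}\label{witness}
$\cG_N^N$ is amenable if and only if, for all $F$ and $\epsilon$, there is an $(F,\epsilon)$-witness on $P$ in $E_P\cB E_P$. Likewise, $\cG$ is amenable if and only if, for all $F$ and $\epsilon$, there is an $(F,\epsilon)$-witness on $F\cdot P$.
\end{lemma}

\begin{proof}
Identify $f\in C_c(\cG)$ with the operator $T=\sum_g f(\cdot,g)\lambda_g$. This respects products and adjoints, and $C_c(\cG_N^N)=E_PC_c(\cG)E_P$. The evaluations $\chi_x$, $x\in G$, are dense in $\Omega_P^G$ since $D_P^G\subseteq\ell^\infty(G)$. By \eqref{entries},
\[
 (f^**f)(\chi_{gx},g)=\ip{T\delta_x}{T\delta_{gx}}.
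\]
The compact open sets $\{(\chi,g): g\in F,\ \chi(E_{F\cdot P})=(\chi g)(E_{F\cdot P})=1\}$ increase to $\cG$. In each of them, the arrows $(\chi_{gx},g)$ with $g\in F$ and $x,gx\in F\cdot P$ are dense. The same holds for $\cG_N^N$ with $P$ in place of $F\cdot P$. Thus the inequalities for a witness are exactly those defining amenability. Finally, $\cB$ is norm dense in $C_c(\cG)$, so after a small perturbation and rescaling we may take $T$ in $\cB$, respectively in $E_P\cB E_P$.
\end{proof}

\section{The algebraic corner}\label{algebra}

From now on, $\cJ$ is independent and the Toeplitz condition holds. We call $v_{p_1}^*v_{q_1}\dotsm v_{p_n}^*v_{q_n}$ a \emph{word} of \emph{degree} $p_1^{-1}q_1\dotsm p_n^{-1}q_n$. Let $\cC_g$ be the span of the words of degree $g$, and let $\cC=\sum_g\cC_g$.

\begin{proposition}\label{alg}
$\cC$ is a dense *-subalgebra of $C^*_s(P)$, and $\Lambda$ maps it isomorphically onto $E_P\cB E_P$.
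\end{proposition}

\begin{proof}
Clearly $\cC_g\cC_h\subseteq\cC_{gh}$ and $\cC_g^*=\cC_{g^{-1}}$. If $s$ is a word and $\Lambda(s)=\lambda_gE_X$, then $s^*s$ has degree $e$ and image $E_X$, so $s^*s=e_X$ by \eqref{rel}. Hence $\cC_e$ is the span of all the $e_X$, and $\cC$ is dense. Moreover $\cJ$ is closed under intersections, since a product of words of degree $e$ is again such a word.

The $E_X$ with $\emptyset\neq X\in\cJ$ are linearly independent. Indeed, suppose that $\sum_i\mu_iE_{X_i}=0$ with distinct non-empty $X_i$ and non-zero $\mu_i$, and let $X_1$ be maximal among the $X_i$. By independence, the proper subsets $X_1\cap X_i$, $i\neq1$, do not cover $X_1$. Evaluating at a point which they miss gives $\mu_1=0$, a contradiction. So $\Lambda$ is injective on $\cC_e$.

As $V_p=W_p\in\cD\lambda_p$, we have $\Lambda(\cC_g)\subseteq E_P\cD\lambda_gE_P$. If $c_g\in\cC_g$ and $\Lambda(\sum_g c_g)=0$, then each $\Lambda(c_g)$ vanishes by \eqref{entries}. Since $c_g^*c_g\in\cC_e$, this forces $c_g=0$. Thus $\Lambda$ is injective on $\cC$. It maps onto $E_P\cB E_P$ by the Toeplitz condition, because for $Y=g_1\cdot P\cap\dots\cap g_n\cdot P$,
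\[
 E_PE_Y\lambda_gE_P=W_{g_1}W_{g_1}^*\dotsm W_{g_n}W_{g_n}^*W_g.\qedhere
\]
\end{proof}

\begin{lemma}\label{partition}
For finite $F\subseteq G$, there is a partition $F\cdot P=\bigsqcup_{h\in F}Y_h$ with $Y_h\subseteq h\cdot P$ and $E_{Y_h}\in\cD$. The elements $t_h=E_{Y_h}\lambda_h$ of $\cB$ satisfy
\[
 t_h=t_hE_P\qquad\text{and}\qquad\sum_{h\in F}t_ht_h^*=E_{F\cdot P}.
\]
\end{lemma}

\begin{proof}
Order $F$ linearly and take $E_{Y_h}=E_{h\cdot P}\prod_{k<h}(1-E_{k\cdot P})$.
\end{proof}

\section{Full corners}\label{corners}

\begin{lemma}\label{norm}
Every *-homomorphism $\pi$ from $E_P\cB_AE_P$ to a C*-algebra is contractive for the norm of $B$.
\end{lemma}

\begin{proof}
Fix a state $\phi$ on the target of $\pi$, and define $\omega(b)=\phi(\pi(E_PbE_P))$ for $b\in\cB_A$. Write $b=\sum_{g\in F}c_gU_g$. Since $U_gE_P=E_{g\cdot P}U_g$, we have $bE_P=E_{F\cdot P}\,bE_P$. Lemma~\ref{partition} therefore gives
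\[
 E_Pb^*bE_P=\sum_{h\in F}y_h^*y_h,\qquad\text{where } y_h=t_h^*bE_P\in E_P\cB_AE_P.
\]
Hence $\omega$ is positive. If $y=E_Pc_gU_gE_P$, then $y^*y$ lies in $A\otimes D'$ for some finite-dimensional C*-algebra $D'\subseteq E_P\cD$. On the C*-algebra $A\otimes D'$ the map $\pi$ is contractive, so $\norm{\pi(y)}\leq\norm{c_g}$. Thus $\abs{\omega(b)}\leq\sum_g\norm{c_g}$.

By (a), $\omega$ extends to a functional of norm at most one on $B$. For $b\in E_P\cB_AE_P$ we get $\phi(\pi(b)^*\pi(b))=\omega(b^*b)\leq\norm{b}^2$. Now take the supremum over $\phi$.
\end{proof}

\begin{lemma}\label{diag}
Let $\rho$ be a representation of $E_PBE_P$ on a direct sum of Hilbert spaces. Suppose that $\rho$ is faithful on $A\otimes E_PD_P^G$ and that the block diagonal part of $\rho(b)$ is $\rho(\cE(b))$ for every $b$. Then $\rho$ has the same kernel as $E_PBE_P\to E_PB_rE_P$.
\end{lemma}

\begin{proof}
A positive operator vanishes if its block diagonal part does. So $\rho(b)=0$ if and only if $\cE(b^*b)=0$, and (c) applies.
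\end{proof}

These lemmas yield the first of the two theorems.

\begin{theorem}\label{thm1}
Let $\cJ$ be independent and let $P\subseteq G$ satisfy the Toeplitz condition. For every $(A,G,\alpha)$, the formula $\iota(a)\overline{c}\mapsto a\Lambda(c)$, for $a\in A$ and $c\in\cC$, defines an isomorphism
\[
 J:\full\to E_PBE_P.
\]
It descends to an isomorphism $\red\cong E_PB_rE_P$, so that $\Lambda_A$ corresponds to the restriction of $B\to B_r$. Both corners are full.
\end{theorem}

\begin{proof}
The multipliers $V_p$ and $E_X$ of $E_PBE_P$ satisfy the relations of $C^*_s(P)$, as these relations hold in $\cB$. Together with $a\mapsto aE_P$ they satisfy \eqref{cov}. This gives the homomorphism $J$.

By Proposition~\ref{alg}, $E_P\cB_AE_P\cong A\odot\cC$ as vector spaces. So there is a linear map $\pi:E_P\cB_AE_P\to\full$ with $\pi(a\Lambda(c))=\iota(a)\overline{c}$. For $c\in\cC_g$ we have $\Lambda(c)a=\alpha_g(a)\Lambda(c)$, while \eqref{cov} and its adjoint give $\overline{c}\,\iota(a)=\iota(\alpha_g(a))\overline{c}$. Hence $\pi$ is a *-homomorphism. By Lemma~\ref{norm} it extends to $E_PBE_P$, and the extension is inverse to $J$.

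Now consider $\Lambda_A\circ J^{-1}$ on $\bigoplus_{x\in P}\cH\otimes\delta_x$. An element $f$ of $A\otimes E_PD_P^G\subseteq\ell^\infty(P,A)$ acts diagonally, with entries $\alpha_x^{-1}(f(x))$, and therefore faithfully. Terms of degree $g\neq e$ have zero diagonal. Lemma~\ref{diag} gives the reduced isomorphism.

Finally, each $E_Y$ spanning $\cD$ is dominated by some $E_{h\cdot P}=U_hE_PU_h^*$. So the ideal generated by $E_P$ contains $\cB_A$, and the corners are full.
\end{proof}

\section{Nuclearity}\label{nuc}

We come to the main theorem.

\begin{theorem}\label{thm2}
If $\cJ$ is independent and $P\subseteq G$ satisfies the Toeplitz condition, the following five properties are equivalent:
\begin{enumerate}
\item[(i)] nuclearity of $C^*_s(P)$;
\item[(ii)] nuclearity of $C^*_r(P)$;
\item[(iii)] injectivity of the surjection $\Lambda_A:\full\to\red$ for every $(A,G,\alpha)$;
\item[(iv)] amenability of $\cG_N^N$;
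\item[(v)] amenability of $\cG$, that is, of the action of $G$ on $\Omega_P^G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that each of (i) and (ii) implies (iv), that (iv) $\Rightarrow$ (v) $\Rightarrow$ (iii), and that (iii) implies both (i) and (ii).

\emph{(i) or (ii) $\Rightarrow$ (iv).} Fix $F$ and $\epsilon$. Each $W_g$ is a contraction in $C^*_r(P)$ which lifts to a contraction in $C^*_s(P)$, namely a word or $0$. Apply the approximation property to these contractions in whichever algebra is nuclear, and in case (i) compose with $\Lambda$. In both cases we obtain a completely positive contraction $\psi:M_n\to C^*_r(P)$ and contractions $m_g\in M_n$ with
\[
 \norm{\psi(m_g)-W_g}<\epsilon\qquad(g\in F).
\]
Let $e_{ij}$ be the matrix units of $M_n$. The matrix $[\psi(e_{ij})]$ is positive, so $\psi(e_{ij})=\sum_k z_{ki}^*z_{kj}$ for some $z_{kj}\in C^*_r(P)$. Let $Z:\ell^2(P)\to\ell^2(P)\otimes\Cz^n\otimes\Cz^n$ be the column with entries $z_{kj}$. Then $\psi(m)=Z^*(1\otimes1\otimes m)Z$ and $\norm{Z}\leq1$. By Proposition~\ref{alg}, a small perturbation and rescaling allow us to assume that
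\[
 z_{kj}\in E_P\cB E_P,\qquad\norm{Z}\leq1,\qquad\norm{Z^*(1\otimes1\otimes m_g)Z-W_g}<\epsilon\quad(g\in F).
\]
The matrix entries $Z(y,x)=(z_{kj}(y,x))_{k,j}$ are vectors in $\Cz^n\otimes\Cz^n$. Define
\[
 T(y,x)=\norm{Z(y,x)}.
\]
This is the matrix of an element $T\in E_P\cB E_P$. Indeed, if $z_{kj}=\sum_g d_g^{kj}\lambda_g$, the coefficients of $T$ are $(\sum_{k,j}\abs{d_g^{kj}}^2)^{1/2}\in\cD$. We have $\norm{T\delta_x}=\norm{Z\delta_x}\leq1$. If $g\in F$ and $x,gx\in P$, then $\ip{W_g\delta_x}{\delta_{gx}}=1$, so
\[
 1-\epsilon<\Big\lvert\sum_y\ip{(1\otimes m_g)Z(y,x)}{Z(y,gx)}\Big\rvert
 \leq\sum_yT(y,x)T(y,gx)=\ip{T\delta_x}{T\delta_{gx}}\leq1.
\]
Thus $T$ is an $(F,\epsilon)$-witness on $P$, and Lemma~\ref{witness} gives (iv).

\emph{(iv) $\Rightarrow$ (v).} Given $F$ and $\epsilon$, let $T$ be an $(F^{-1}FF,\epsilon)$-witness on $P$. With Lemma~\ref{partition}, put $R=\sum_{h\in F}t_h^*\in\cB$. Then $R\delta_x=\delta_{h^{-1}x}$ for $x\in Y_h$, and $R\delta_x=0$ for $x\notin F\cdot P$. Suppose that $g\in F$, $x\in Y_h$ and $gx\in Y_k$. Both $h^{-1}x$ and $k^{-1}gx=(k^{-1}gh)(h^{-1}x)$ lie in $P$, and $k^{-1}gh\in F^{-1}FF$. Hence $TR$ is an $(F,\epsilon)$-witness on $F\cdot P$.

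\emph{(v) $\Rightarrow$ (iii).} By Theorem~\ref{thm1}, it suffices to prove $\norm{b}\leq\norm{b}_r$ for $b=\sum_{g\in F}c_gU_g$ in $E_P\cB_AE_P$. Here $c_g=c_gE_{P\cap g\cdot P}$. We may assume $e\in F$, so that for each $\epsilon>0$ there is an $(F,\epsilon)$-witness $T$ on $P\subseteq F\cdot P$. Write $T=\sum_{h\in K}\lambda_h^*\xi_h$ with $K$ finite and $\xi_h\in\cD$. Then $\sum_h\abs{\xi_h(x)}^2=\norm{T\delta_x}^2\leq1$, so the column of multipliers $\eta=(U_h^*\xi_h)_{h\in K}$ is a contraction. By (b), the matrix
\[
 M=[U_h^*c_{hk^{-1}}U_h]_{h,k\in K}\in M_K(A\otimes D_P^G)\subseteq M_K(B)
\]
has norm at most $\norm{b}_r$. Writing $T^*T=\sum_g\theta_g\lambda_g$, we compute in $B$ that
\[
 \eta^*M\eta=\sum_{h,k\in K}\xi_h^*\,c_{hk^{-1}}U_{hk^{-1}}\,\xi_k=\sum_{g\in F}\theta_gc_gU_g.
\]
By \eqref{entries}, $\theta_g(gx)=\ip{T\delta_x}{T\delta_{gx}}$. So $\abs{\theta_g-1}\leq\epsilon$ on $P\cap g\cdot P$ for $g\in F$. Therefore
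\[
 \norm{b}\leq\norm{\eta^*M\eta}+\epsilon\sum_g\norm{c_g}\leq\norm{b}_r+\epsilon\sum_g\norm{c_g},
\]
and we let $\epsilon\to0$.

\emph{(iii) $\Rightarrow$ (i) and (ii).} For the trivial action, \eqref{cov} and its adjoint say that $A$ and $C^*_s(P)$ commute. So $\Lambda_A$ is the canonical map $A\otimes_{\max}C^*_s(P)\to A\otimes_{\min}C^*_r(P)$. The case $A=\Cz$ shows that $\Lambda$ is an isomorphism, and the general case then shows that $C^*_s(P)\cong C^*_r(P)$ is nuclear.
\end{proof}

\section{Descriptions by inverse semigroups and groupoids}\label{descr}

The diagram in \cite[Theorem~5.24]{Li2} has four further rows between the two sides of Theorem~\ref{thm1}. They were not needed above, but they follow from the same lemmas.

Let $S$ be the inverse semigroup consisting of all words and $0$. By Proposition~\ref{alg} and \eqref{word}, each $s\neq0$ has a well-defined degree $g(s)$, and $s$ is determined by $g(s)$ and $s^*s$. The closure $D$ of $\cC_e$ is a limit of finite-dimensional algebras on which $\Lambda$ is injective, so $\Lambda$ identifies it with $E_PD_P^G=C(N)$.

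The semigroup $S$ acts on $A\otimes D$ by $\beta_s(a\otimes d)=\alpha_{g(s)}(a)\otimes sds^*$ for $d\in s^*sD$. The crossed product $(A\otimes D)\rtimes_\beta S$ of \cite{Sie} is universal for covariant pairs $(\rho,u)$. Here $\rho$ is a non-degenerate representation of $A\otimes D$, and $u$ is a representation of $S$ by partial isometries which implement $\beta$ and satisfy $u_s^*u_s=\rho(1\otimes s^*s)$. The reduced version is the image of the following representation on $\cH\otimes\ell^2(S\setminus\{0\})$. An element $a$ acts on $\cH\otimes\delta_t$ as $\alpha_{g(t)}^{-1}(a)$, and $s$ sends $\delta_t$ to $\delta_{st}$ if $s^*st=t$, and to $0$ otherwise.

The groupoid $\cG(S)$ consists of the germs $[s,\chi]$ with $\chi\in N$ and $\chi(s^*s)=1$, where $[s,\chi]=[t,\chi]$ if $sf=tf$ for some idempotent $f\in S$ with $\chi(f)=1$. The germ $[s,\chi]$ has source $\chi$ and range $\chi(s^*\,\cdot\,s)$, and germs multiply as in $S$. The arrows $[s,\chi]\in\cG(S)$ and $(\chi,g)\in\cG$ act on the trivial bundles with fibre $A$ by $\alpha_{g(s)}$ and $\alpha_g$.

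\begin{proposition}
The algebra $\full$ is canonically isomorphic to each of
\[
 (A\otimes D)\rtimes_\beta S,\quad(A\times N)\rtimes\cG(S),\quad(A\times N)\rtimes\cG_N^N,\quad
 1_N\big((A\times\Omega_P^G)\rtimes\cG\big)1_N,
\]
and the last corner is full. These isomorphisms descend to the reduced versions.
\end{proposition}

\begin{proof}
Given a covariant pair $(\rho,u)$, the operators $u_{v_p}$ and $u_{e_X}$ satisfy the relations of $C^*_s(P)$, and together with $a\mapsto\rho(a\otimes1)$ they satisfy \eqref{cov}. Conversely, a non-degenerate representation of $\full$ gives the pair $\rho(a\otimes d)=\iota(a)\overline{d}$, $u_s=\overline{s}$. These constructions are mutually inverse, which gives the first isomorphism. In the representation on $\cH\otimes\ell^2(S\setminus\{0\})$, the algebra $A\otimes D$ acts diagonally, and it acts faithfully on the summands with $t=v_x$, $x\in P$. Words of degree other than $e$ have zero diagonal. So Lemma~\ref{diag} settles the reduced case.

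Next consider the map $[s,\chi]\mapsto(\chi g(s)^{-1},g(s))$. By \eqref{word}, it preserves range and source. Two germs at $\chi$ agree exactly when their degrees do: if $sf=tf\neq0$ then $g(s)=g(t)$, and conversely one takes $f=s^*st^*t$. So the map is well defined, injective and multiplicative. It is onto $\cG_N^N$, because a word with image $W_g$ has $s^*s=e_{P\cap g^{-1}\cdot P}$. It sends the basic open set $\{[s,\chi]:\chi\in O\}$ to $Og(s)^{-1}\times\{g(s)\}$, and such sets form a base of $\cG_N^N$. Hence it is an isomorphism of topological groupoids, and it visibly intertwines the actions on $A\times N$.

The crossed products by the transformation groupoid $\cG$ are $B$ and $B_r$, under the usual identification $f\mapsto\sum_g f(\cdot,g)U_g$ \cite[Example~4.8]{Muh-Wil}, \cite[\S~6]{Sims-Wil}. Since $1_N=E_P$, Theorem~\ref{thm1} covers the last algebra. The full norm on $C_c(\cG_N^N,A)$ is the largest C*-norm bounded by the $I$-norm, so it dominates the norm inherited from $B$. Lemma~\ref{norm} gives the reverse inequality on the $I$-norm dense subalgebra $E_P\cB_AE_P$. Finally, the direct sum of the regular representations, on $\bigoplus_{\gamma\in\cG_N^N}\cH\otimes\delta_\gamma$, is diagonal and faithful on $C(N,A)$, and functions vanishing on the units have zero diagonal. Lemma~\ref{diag} applies once more.
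\end{proof}

\section{An open question}\label{question}

Our proof of (iii) $\Rightarrow$ (i) uses all coefficient algebras. X.~Li asked in \cite{Li2} whether injectivity of $\Lambda$ alone implies nuclearity. A.~Buss, D.~Ferraro and C.~Sehnem proved that it does when $G$ is exact \cite{BFS}. The general question is recorded as open in \cite{Dor-Li}, and the arguments above do not decide it.

\end{document}
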